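# A short proof of the Ramsey theorem for cycles in random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo, Pavez-Signé and Sanhueza-Matamala proved that, with high probability, every 2-colouring of the edges of $G(N,p)$ contains a monochromatic $C_n$ when $N\ge R(C_n)+C/p$ and $p\ge C/n$, and that this is sharp up to the constant $C$. We give a short, self-contained proof. It uses no regularity lemma, no stability theorem and no tree-embedding theorem. The only tool quoted is Chernoff's bound.

## 1. Introduction

Write $G\to C_n$ if every red–blue colouring of the edges of $G$ contains a monochromatic cycle on $n$ vertices. The Ramsey number $R(C_n)$ equals $2n-1$ for odd $n\ge5$ and $3n/2-1$ for even $n\ge 6$, by work of Bondy and Erdős, Rosta, and Faudree and Schelp. We use these values only as the definition of $R(C_n)$.

**Theorem 1** (Araújo, Pavez-Signé and Sanhueza-Matamala [2]). *There are constants $c,C>0$ such that, with high probability as $n\to\infty$:*

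(i) *$G(N,p)\to C_n$ if $N\ge R(C_n)+C/p$ and $p\ge C/n$;*

(ii) *$G(N,p)\not\to C_n$ if $N\le R(C_n)+c/p$ and $p\le c$, or if $pN\le 1/2$.*

In [2] the last alternative reads "$p\le c/n$", with $N$ tacitly of order $n$. Some bound on $N$ is necessary there, and our form includes theirs.

**Previous work.** Letzter [8] proved that if $pN\to\infty$, then with high probability every 2-colouring of $G(N,p)$ has a monochromatic path on $(2/3-o(1))N$ vertices. Krivelevich, Kronenberg and Mond [6] proved (i) for $N\ge R(C_n)+\gamma n$ and $p\ge C(\gamma)/n$. Both proofs use the sparse regularity lemma.

To my knowledge, [2] contains the only earlier proof of Theorem 1. It first shows that a colouring with no monochromatic $C_n$ is close to an extremal colouring. This step combines sparse regularity, the stability theorems of Jenssen–Skokan and Gyárfás–Sárközy–Szemerédi, Letzter's reduction for connected matchings, and the tree embeddings of Balogh–Csaba–Samotij. The proof then uses Friedman–Pippenger extendability and two versions of rotation–extension, one for general graphs and one for unbalanced bipartite graphs.

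**What is new.** The contribution of this paper is a proof of (i) that needs none of those theorems. It has three steps.

1. We show directly that a colouring with no monochromatic $C_n$ has two disjoint sets of size $\lfloor N/3\rfloor$ with almost all edges between them of one colour (Proposition 5). The argument is the same for both parities of $n$. Its key is an elementary covering lemma valid in every graph (Lemma 3), which takes the place of regularity and connected matchings.
2. We give one criterion for such a pair to yield a cycle of length exactly $n$ (Lemma 7). It rests on a single rotation argument in a balanced bipartite graph.
3. A few applications of the criterion finish the proof (Section 6).

In particular, this gives regularity-free proofs of the two results of [6, 8] stated above.

**Borrowed ideas.** We use Pósa's rotations [9], the union bound over sparse subgraphs of [4, 7], depth-first search as in [3], and a random reservoir as in [10]. Rotating missing edges out of a Hamilton cycle is a known device; see for example [1]. Lemma 3 is a sparse analogue of the longest-path argument of Gerencsér and Gyárfás [5]. Closing cycles with two trees follows [2, 6]. The observation that only $O(1/p)$ vertices have atypical degree into a given set is also central in [2], and the colourings in the next proof come from there.

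**Proof of Theorem 1(ii).** If $pN\le1/2$, the expected number of $n$-cycles is at most $(pN)^n=o(1)$. Take $c=1/10$, and let $N\le R(C_n)+c/p$ and $p\le c$. If $p\le 2c/n$ then $pN\le1/2$. So we may assume that $p>2c/n$ and, by monotonicity, that $N=R(C_n)+\lfloor c/p\rfloor$.

Fix a set $X$ of $\lfloor c/p\rfloor+1<n$ vertices. There are $n-1+r$ other vertices, where $r=n-1$ for odd $n$ and $r=n/2-1$ for even $n$. The number of them with a neighbour in $X$ is binomial with mean at most $2np|X|\le 0.4n$. So with high probability these neighbours lie in an $r$-set $Y$ disjoint from $X$.

Colour an edge blue if it has exactly one end in $Y$, and red otherwise. Every red component has fewer than $n$ vertices, and every blue cycle has even length at most $2r$. So there is no monochromatic $C_n$. ∎

## 2. Set-up

The rest of the paper proves (i). The notation $O(\cdot)$ hides only numerical constants, independent of all our parameters. Let $\lambda_3$ be the reciprocal of a sufficiently large integer, and put
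$$\lambda_2=\lambda_3^4,\qquad \lambda_1=\lambda_2^4,\qquad \beta=\lambda_1^4,\qquad \varepsilon=\beta^{10},\qquad C=\varepsilon^{-5}.$$
Let $n$ be large and $p\ge C/n$. Put $k=\lfloor n/2\rfloor$ and $s=\lceil \varepsilon^{-3}/p\rceil$. Since $10s\le C/p$, by monotonicity we may assume that
$$N=R(C_n)+10s.$$
Then $s\le2\varepsilon^2N$, $pN\ge\varepsilon^{-5}$ and $N/3\le n\le 2N/3$. Put $d=\lceil\beta^2pN\rceil$.

Let $G=G(N,p)$ have vertex set $V$. For $S,T\subseteq V$, not necessarily disjoint, $e(S,T)$ counts the adjacent ordered pairs in $S\times T$. A subscript restricts the count to a subgraph.

A *frame* is a tuple $(A,B,a,b)$, where $A,B\subseteq V$ are disjoint $k$-sets, $a\in A$ and $b\in B$. Given a frame and a graph $F$, consider the Hamilton cycles through $ab$ in the *complete* bipartite graph between $A$ and $B$. An edge of such a cycle is *missing* if it is neither $ab$ nor an edge of $F$. Let $\phi(F)$ be the least number of missing edges in such a cycle. A pair $e$ is a *booster* for $F$ if $\phi(F+e)<\phi(F)$.

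**Lemma 2.** *With high probability, $G$ has the following properties.*

**(P1)** *If $|S|\ge s$, then $\big|e(S,T)-p|S||T|\big|\le\varepsilon pN|S|$ for every $T$.*

**(P2)** *If $|S|\le\varepsilon N$ and every vertex of $S$ has at least $d$ neighbours in $T$, then $|T|\ge8|S|$.*

**(P3)** *For every frame, if $F\subseteq G$ has at most $2\beta^2pN^2$ edges and has $M\ge\beta N^2$ boosters, then at least $pM/2$ of these boosters are edges of $G$.*

*Proof.* We use Chernoff's bound in the following form. If $X$ is a sum of independent $[0,1]$-valued variables with mean $\mu\le\mu'$, and $0<\delta\le1$, then
$$\Pr(|X-\mu|\ge\delta\mu')\le2e^{-\delta^2\mu'/3}\qquad\text{and}\qquad\Pr(X\le\mu/2)\le e^{-\mu/8}.$$

(P1) The mean of $e(S,T)$ is within $p|S|$ of $p|S||T|$. Apply the bound to $e(S,T)/2$ with $\mu'=pN|S|/2$ and $\delta=\varepsilon/2$. Each of the at most $4^N$ pairs $S,T$ fails with probability at most $2e^{-N/(24\varepsilon)}$.

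(P2) A violation gives sets $S,T$ of sizes $x$ and $8x$, with $y=x/N\le\varepsilon$, and at least $dx/2$ edges among the at most $8x^2$ pairs between them. This has probability at most
$$\sum_{1\le x\le\varepsilon N}\Big(\frac ey\Big)^{9x}\Big(\frac{16ey}{\beta^2}\Big)^{dx/2}\le\sum_{1\le x\le\varepsilon N}y^{(d/4-10)x}\le\sum_{1\le x\le\varepsilon N}\Big(\frac xN\Big)^x=o(1).$$

(P3) Boosters are not edges of $F$. So a given frame and a given $F$ violate (P3) with probability at most $p^{e(F)}e^{-\beta pN^2/8}$. With $\delta=2\beta^2$,
$$\sum_Fp^{e(F)}\le\sum_{j\le\delta pN^2}\frac{(pN^2)^j}{j!}\le(e/\delta)^{\delta pN^2}\le e^{\beta pN^2/16}.$$
There are at most $3^NN^2$ frames, so the total probability is $o(1)$. ∎

From now on, fix a graph $G$ satisfying (P1)–(P3) and a red–blue colouring of its edges. We record two immediate consequences of (P1).

**(D)** For every $T$, fewer than $s$ vertices have more than $p|T|+\varepsilon pN$ neighbours in $T$, and fewer than $s$ have fewer than $p|T|-\varepsilon pN$.

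**(E)** If $x\ge s$, every set of at most $x$ vertices has degree sum less than $2pNx$.

A pair $(S,T)$ is *$\alpha$-red* if $e_{\rm blue}(S,T)\le\alpha pN^2$. All definitions and statements also apply with the colours exchanged.

## 3. Covering and connecting

**Lemma 3** (Covering). *Let $J$ be any graph on $N$ vertices and let $L\ge3$ be an integer. There are disjoint sets $U,W\subseteq V(J)$ such that $V(J)\setminus U$ can be partitioned into paths with between $L$ and $2L$ vertices each, and*
$$|W|\ge\frac{N-|U|}2-\frac NL,\qquad e_J(U,U\cup W)\le5L^2N.$$

*Proof.* Consider the subgraphs $F\subseteq J$, possibly empty, in which every component is a path or a cycle of length at least $L$. The number of path components of $F$ is $v(F)-e(F)$. Choose $F$ to maximise
$$\mu(F)=v(F)-L\big(v(F)-e(F)\big),$$
and put $U=V(J)\setminus V(F)$.

Every path component has at least $L$ vertices, since otherwise deleting it would increase $\mu$. So $F$ can be cut into paths as required, and $e(F)\ge N-|U|-N/L$. Also $J[U]$ has no path on $L+1$ vertices. Hence it has no subgraph of minimum degree at least $L$, and $e_J(U,U)\le2LN$.

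Start with $M=E(F)$, $U'=U$ and $W=\emptyset$. Write $V(M)$ for the set of ends of edges in $M$. Repeat the following operations for as long as possible.

- If $w\in V(M)$ has at most $4L^2$ neighbours in $U'$, add $w$ to $W$ and delete its edges from $M$.
- If $u\in U'$ has at most $4L^2$ neighbours in $V(M)$, delete $u$ from $U'$.

Charging each edge between $U$ and $W$ to the end processed first gives $e_J(U,W)\le4L^2N$. If $M$ ends up empty, then $W$ meets every edge of $F$. Then $|W|\ge e(F)/2$, and we are done.

Suppose that $M$ does not end up empty. Then every vertex of $V(M)$ has more than $4L^2$ neighbours in $U'$, and vice versa. Greedily choose a path
$$x_0y_0\,u_1\,x_1y_1\,u_2\cdots u_{L+1}\,x_{L+1}y_{L+1}$$
in $J$, with $x_iy_i\in M$ and $u_i\in U'$, such that the $x_i$ are pairwise at distance more than $L+1$ in $F$. This is possible because each choice excludes at most $(L+1)(2L+3)\le4L^2$ vertices.

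Form $F'$ from $F$ by deleting the edges $x_iy_i$ and adding the paths $y_{i-1}u_ix_i$. Its maximum degree is at most 2. A cycle of $F'$ that is not in $F$ contains some edge $u_ix_i$, and then follows $F$ from $x_i$ to another vertex $x_j$ or $y_j$. If $j\ne i$, this takes at least $L$ steps. If $j=i$, it visits all vertices of a cycle of $F$. So every cycle of $F'$ has length at least $L$.

Finally, $v(F')=v(F)+L+1$ and $e(F')=e(F)+L$. Thus $\mu(F')=\mu(F)+1$, a contradiction. ∎

**Lemma 4** (Connecting). *Let $H\subseteq G$ be a bipartite graph with vertex set $D$ such that*
$$e_H(S,D\setminus S)\ge\beta pN|S|\quad\text{for all }S\subseteq D\text{ with }|S|\le|D|/2.\tag{1}$$
*Put $t=\beta^{-4}+2$. There is a set $K\subseteq D$ with $|K|\le2\beta N$ and the following property. If $S,T\subseteq D$ are disjoint sets of size at least $2s$, and $|Z|\le\beta^6N$, then $H$ has a path from $S$ to $T$ of length $t$ or $t+1$ whose interior lies in $K\setminus Z$.*

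*Proof.* We work in $H$, and write $\Gamma(T)$ for the set of vertices with a neighbour in $T$. Applying (P1) to $T$ and $\Gamma(T)\cap Q$ shows that
$$|\Gamma(T)\cap Q|\ge(\gamma-\varepsilon)N\quad\text{if }|T|=s\text{ and each vertex of }T\text{ has at least }\gamma pN\text{ neighbours in }Q.\tag{2}$$
By (1), $H$ has minimum degree at least $\beta pN$. So $|\Gamma(T)|\ge\beta N/2$ for every $s$-set $T\subseteq D$.

*Layers.* Fix an $s$-set $S$ inside one class of $H$. At least $\beta^2pN^2/2$ edges meet $\Gamma(S)$. From the graph formed by these edges, repeatedly delete vertices of degree less than $\beta^4pN$. Let $Q_0$ be the set of remaining vertices. At least $\beta^2pN^2/4$ edges remain, so $|Q_0|\ge\beta^2N/8$ by (E). Every vertex of $Q_0$ in the class opposite to $S$ lies in $\Gamma(S)$.

Let $Q_{i+1}$ be the set of vertices with at least $\beta^4pN$ neighbours in $Q_i$. Then $Q_0\subseteq Q_1$, and hence $Q_i\subseteq Q_{i+1}$ for all $i$.

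Suppose that $|D\setminus Q_i|\ge\beta^2N/8$. By (1), at least $\beta^3pN^2/8\ge3\beta^4pN^2$ edges leave $Q_i$. At most $\beta^4pN^2$ of them end outside $Q_{i+1}$, so $|Q_{i+1}\setminus Q_i|\ge\beta^4N$ by (E). It follows that $|D\setminus Q_i|<\beta^2N/8$ for all $i\ge t-2$. Together with (2), this gives, for every $s$-set $T\subseteq D$,
$$|\Gamma(T)\cap Q_i|\ge\beta^4N/2\quad\text{if }i\ge t-2\text{ or }T\subseteq Q_{i+1}.\tag{3}$$

*The set $K$.* Put each vertex of $D$ in $K$ independently with probability $\beta$. As $S$, $T$ and $i<t$ vary, (3) involves at most $t\binom Ns^2\le te^{\varepsilon N}$ sets. Each has fewer than $\beta^5N/4$ vertices in $K$ with probability at most $e^{-\beta^5N/16}$. So we can fix $K$, with $|K|\le2\beta N$, containing at least $\beta^5N/4$ vertices of each of them.

*The path.* Given $S,T,Z$, shrink $S$ and $T$ to $s$-sets, each inside one class, and use the layers of $S$. Let $j\in\{t-1,t\}$ and $T_j=T$. For $i=j-1,\dots,0$, choose an $s$-set
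$$T_i\subseteq\Gamma(T_{i+1})\cap Q_i\cap K$$
disjoint from $Z$, $S$ and $T_{i+1},\dots,T_j$. This is possible because (3) applies at each step and $\beta^5N/4\ge|Z|+(t+2)s$.

For one of the two values of $j$, the set $T_0$ lies in the class opposite to $S$, and so $T_0\subseteq\Gamma(S)$. There is then a path of length $j+1$ through $S,T_0,T_1,\dots,T_j$. ∎

## 4. Finding an almost monochromatic pair

**Proposition 5.** *Either there is a monochromatic $C_n$, or two disjoint sets of size $\lfloor N/3\rfloor$ form an $O(\beta)$-red or $O(\beta)$-blue pair.*

*Proof.* By (E), it suffices to find such a pair with both sizes at least $N/3-\beta N$, since we can then trim or pad the two sets.

**Step 1: a non-bipartite expander.** Choose a minimal set $D\subseteq V$ subject to
$$|D|\ge N/3\qquad\text{and}\qquad e_{\rm red}(D,V\setminus D)\le2\beta pN|V\setminus D|.$$
Such a set exists because $V$ qualifies. If $|D|\le2N/3$, then $(D,V\setminus D)$ is the required pair. So assume that $|D|>2N/3$. Then
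$$e_{\rm red}(S,D\setminus S)\ge2\beta pN|S|\quad\text{for all }S\subseteq D\text{ with }|S|\le|D|/2,$$
as otherwise $D\setminus S$ would contradict minimality.

Define $D'$ in the same way for blue; again we may assume that $|D'|>2N/3$. If the red graph on $D$ and the blue graph on $D'$ were both bipartite, then $D\cap D'$ would split into four independent sets of $G$. One of them would have more than $N/12$ vertices, contrary to (P1). So we may assume that the red graph on $D$ is not bipartite.

Split $D$ into two classes so as to maximise the number of red edges between them, and let $H$ consist of those edges. For each $S\subseteq D$, the graph $H$ contains at least half of the red edges between $S$ and $D\setminus S$. Otherwise, switching the class of every vertex of $S$ would enlarge $H$. Thus $H$ satisfies (1).

Take $K$ and $t$ from Lemma 4. A *link* is a path in $H$ of length $t$ or $t+1$ with interior in $K$. It *avoids* $Z$ if its interior is disjoint from $Z$.

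**Step 2: two double brooms.** Choose $h$ with $2s\le2^h<4s$. Given a red edge $xy$ in $D$, put $X_0=\{x\}$ and $Y_0=\{y\}$. Choose sets $X_1,Y_1,\dots,X_h,Y_h$ in turn, each disjoint from all earlier sets, with
$$|X_i|=|Y_i|=2^i,\qquad X_{i+1}\subseteq\Gamma(X_i),\qquad Y_{i+1}\subseteq\Gamma(Y_i),$$
where neighbourhoods are taken in $H$. There is room for this. By (P2), $\Gamma(X_i)$ and $\Gamma(Y_i)$ have size at least $8\cdot2^i$, which exceeds the total size of all the sets with index at most $i+1$.

Call the result a *double broom*. It has fewer than $16s$ vertices. Within it, every vertex of $X_h$ is joined to every vertex of $Y_h$ by a red path of length $2h+1$. Each of $X_h,Y_h$ lies inside one class of $H$, and they lie in the same class exactly when $x$ and $y$ do.

Build one double broom from an edge of $H$, and one from a red edge inside a class, which exists by Step 1. They may overlap. Let $Z_0$ be the union of their vertex sets.

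**Step 3: covering.** Let $J$ be the graph on $V$ whose edges are the red edges inside $D\setminus(K\cup Z_0)$. Apply Lemma 3 with $L=\beta^{-11}$, and call the resulting paths *pieces*. Note that $U$ contains $V\setminus D$, $K$ and $Z_0$.

Suppose that the pieces cover fewer than $n+\beta N$ vertices. Since $n\le2N/3$, we have
$$|U|\ge N/3-\beta N\qquad\text{and}\qquad|U\cup W|\ge2N/3-\beta N.$$
Choose $A$ with $V\setminus D\subseteq A\subseteq U$ and $N/3-\beta N\le|A|\le N/3$. Put $B=(U\cup W)\setminus A$, so that $B\subseteq D$ and $|B|\ge N/3-\beta N$.

Every red edge between $A$ and $B$ leaves $D$, meets $K\cup Z_0$, or belongs to $J$. There are $O(\beta pN^2)$ edges of each kind, by the choice of $D$, by (E), and by Lemma 3 respectively. So $(A,B)$ is the required pair.

We may therefore assume that the pieces cover at least $n+\beta N$ vertices. We will find a red $C_n$.

**Step 4: a long path.** Orient each piece. We run a depth-first search, keeping a stack of pieces joined by links into one red path. Initially all pieces are *fresh*. At any time, let $Z$ consist of $Z_0$ and the interiors of all links chosen so far. Each step is as follows.

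- If the stack is empty, push a fresh piece onto it.
- Otherwise, if some link avoiding $Z$ joins the last vertex of the top piece to the first vertex of a fresh piece, choose that link and push that piece.
- Otherwise, pop the top piece and call it *dead*.

A pushed piece is no longer fresh. So each step reduces the number of fresh pieces minus the number of dead pieces by one. Stop when these two numbers are equal.

Throughout, $|Z|\le32s+tN/L\le\beta^6N/2$. No link avoiding $Z$ joins the last vertex of a dead piece to the first vertex of a fresh piece. By Lemma 4, there are therefore fewer than $2s$ pieces of each kind. The stack gives a red path $v_1v_2\cdots$ in $D\setminus Z_0$ with at least $n+\beta N-8sL\ge n+8s$ vertices. All of its vertices in $K$ belong to $Z$.

**Step 5: closing the cycle.** Put $\ell=n-(2h+1)-(2t+1)$, which is positive as $h\le\log_2N$. Choose $I\subseteq\{1,\dots,8s\}$ of size $4s$ such that $v_i$ and $v_{i+\ell}$ lie in the same class of $H$ either for all $i\in I$ or for none. In the first case, use the double broom with $X_h,Y_h$ in different classes. In the second case, use the other one.

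By Lemma 4, fewer than $2s$ of the vertices $v_i$ with $i\in I$ have no link to $X_h$ avoiding $Z$. Choose such links for $2s$ indices $i\in I$, and add their interiors to $Z$. We still have $|Z|\le\beta^6N$. So, by Lemma 4 again, for one of these indices there is a link from $v_{i+\ell}$ to $Y_h$ avoiding $Z$.

By the choice of the double broom, the links at $v_i$ and $v_{i+\ell}$ have lengths of different parity. Their total length is therefore $2t+1$. Together with $v_i\cdots v_{i+\ell}$ and a path through the double broom, they form a red cycle of length $\ell+(2t+1)+(2h+1)=n$. ∎

## 5. From a pair to a cycle

**Lemma 6.** *Let $\lambda\in\{\lambda_1,\lambda_2,\lambda_3\}$, and let $(A,B,a,b)$ be a frame such that $(A,B)$ is $(\lambda^2/300)$-red. Suppose that every vertex of $A\cup B$ has at least $\lambda pN/2$ red neighbours on the other side. Then there is a red path from $a$ to $b$ with vertex set $A\cup B$.*

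*Proof.* For each $v\in A\cup B$, independently choose a uniformly random $d$-set $\Gamma^+(v)$ of its red neighbours on the other side, excluding $a$ and $b$. Write $\Gamma^+(S)=\bigcup_{v\in S}\Gamma^+(v)$.

Let $|T|\le\lambda N/5$. By (D), all but at most $s$ vertices have at most half of their available neighbours in $T$. So for $S\subseteq A\cup B$ with $|S|\ge\varepsilon N$,
$$\Pr\big(\Gamma^+(S)\subseteq T\big)\le2^{-d(|S|-s)}<4^{-N}.$$
Fix a choice for which none of these events occurs. Using (P2) for the sets smaller than $\varepsilon N$, we obtain
$$|\Gamma^+(S)|\ge2|S|\quad\text{for all }S\subseteq A\cup B\text{ with }|S|\le\lambda N/10.\tag{4}$$

Start with the graph of all edges $vx$ with $x\in\Gamma^+(v)$, and add red boosters one at a time for as long as possible. Each addition reduces $\phi$, so the final red graph $F$ has at most $dN+N\le2\beta^2pN^2$ edges. If $\phi(F)=0$ we are done. Otherwise, take a cycle attaining $\phi(F)$ and delete a missing edge $uv$. This leaves a path $P$ from $u$ to $v$ that contains $ab$ and has $\phi(F)-1$ missing edges.

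Given a spanning path from $u$ to $y$ and a *pivot* $x\in\Gamma^+(y)$, let $x'$ be the successor of $x$ on the path (possibly $x'=y$). A *rotation* replaces the edge $xx'$ by $xy$, giving a spanning path from $u$ to $x'$. It creates no missing edge, and it preserves $ab$ because $x\notin\{a,b\}$.

Let $S$ be the set of last vertices of paths obtainable from $P$ by rotations, including $v$. Then $S$ lies on the side of $v$, and all pivots lie on the other side. Hence the edges at a vertex $x\in\Gamma^+(S)$ change only when $x$ is the pivot. Take a sequence of rotations that uses $x$ as a pivot. Its first use of $x$ produces a last vertex that is adjacent to $x$ on $P$. So every vertex of $\Gamma^+(S)$ is adjacent on $P$ to a vertex of $S$. Since $v$ has only one neighbour on $P$, we get $|\Gamma^+(S)|<2|S|$. By (4), $|S|>\lambda N/10$.

For each $y\in S$, take one of the resulting paths from $u$ to $y$, and repeat the argument with $y$ as the fixed end. In total we obtain more than $\lambda^2N^2/100\ge\beta N^2$ pairs, each forming the ends of a spanning path through $ab$ with at most $\phi(F)-1$ missing edges. All these pairs are boosters. By (P3), at least $\lambda^2pN^2/200$ boosters are edges of $G$. They join $A$ to $B$, so one of them is red. This contradicts the choice of $F$. ∎

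For $i\in\{1,2,3\}$, let $\mathrm{Red}_i(T)$ be the set of vertices of $G$ with at least $\lambda_ipN$ red neighbours in $T$. Define $\mathrm{Blue}_i(T)$ likewise. The following facts hold whenever $|T|\ge N/20$.

**(F1)** For all $i,j$, at most $s$ vertices lie outside $\mathrm{Red}_i(T)\cup\mathrm{Blue}_j(T)$.

**(F2)** If $(S,T)$ is $\lambda_i^3$-red, then $\mathrm{Red}_i(T)$ contains *almost all* of $S$, meaning all but $O(\lambda_i^3N)$ vertices.

**(F3)** If $|S\cap\mathrm{Red}_i(T)|\le\lambda_iN$, then $(S,T)$ is $3\lambda_i$-blue.

Indeed, by (D), all but at most $s$ vertices outside $\mathrm{Red}_i(T)$ have at least $pN/30$ blue neighbours in $T$. This gives (F1) and (F2). Fact (F3) follows from (E).

**Lemma 7** (Cycle criterion). *Let $i\in\{1,2,3\}$ and let $(A,B)$ be a $\lambda_i^3$-red pair of disjoint $k$-sets. Put $A^*=\mathrm{Red}_i(B)$ and $B^*=\mathrm{Red}_i(A)$. There is a red $C_n$ provided that*

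(a) *$|A^*|\ge k+2s$ and $|B^*|\ge k+2s$;*

(b) *$|A^*\cup B^*|\ge2k+2s$; and*

(c) *$n$ is even or $|A^*\cap B^*|\ge s$.*

*Proof.* Write $\lambda=\lambda_i$. If $n$ is odd, set aside an $s$-set $Z\subseteq A^*\cap B^*$. If $n$ is even, put $Z=\emptyset$.

We maintain disjoint sets $A'\subseteq A^*\setminus Z$ and $B'\subseteq B^*\setminus Z$ of size at most $k$. Initially $A'=(A\cap A^*)\setminus Z$ and $B'=(B\cap B^*)\setminus Z$. By (F2), both have size $k-O(\lambda^3N)$. Apply the following operations until neither is applicable or $s$ vertices have been discarded.

- *Fill.* Suppose that one set, say $A'$, has size less than $k$. By (b), some undiscarded vertex $w\in A^*\cup B^*$ lies outside $A'\cup B'\cup Z$. If $w$ can be chosen in $A^*$, add it to $A'$. If not, then (a) gives a vertex of $A^*\cap B'$. Move that vertex to $A'$, and add $w$ to $B'$.
- *Discard.* Suppose that $|A'|=|B'|=k$ and that a vertex of one set has fewer than $\lambda pN/2$ red neighbours in the other. Discard that vertex permanently.

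There are $O(\lambda^3N)$ operations in all. Let $E$ be the union, over all times, of $A\triangle A'$ and $B\triangle B'$. Then $|E|=O(\lambda^3N)$. Call a vertex *bad* if it has more than $\lambda pN/2$ neighbours in $E$. By (D), there are fewer than $s$ bad vertices.

A vertex discarded from $A'$ has at least $\lambda pN$ red neighbours in $B\subseteq B'\cup E$, so it is bad. The same holds for $B'$. Thus fewer than $s$ vertices are discarded, and the process ends with two $k$-sets satisfying the degree condition of Lemma 6. By (E), the pair $(A',B')$ is $O(\lambda^3)$-red. So Lemma 6 gives a red path on $A'\cup B'$ between any $a\in A'$ and $b\in B'$.

If $n$ is even, take $ab$ to be a red edge. If $n$ is odd, some $z\in Z$ is not bad, and we take $a\in A'$ and $b\in B'$ to be red neighbours of $z$. In either case the path closes to a red $C_n$. ∎

## 6. Proof of Theorem 1(i)

Suppose that there is no monochromatic $C_n$. By Proposition 5, we may assume that there is a $\lambda_1^3$-red pair $(A,B)$ of disjoint sets of size $\lfloor N/3\rfloor\ge k$. Our constants satisfy $O(\lambda_i)\le\lambda_{i+1}^3$. So a pair obtained from (F3) with index $i$ can be used in (F2) and Lemma 7 with index $i+1$.

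### Even $n$

Here $N\ge3k+9s$. Choose disjoint $k$-sets $V_1\subseteq A$, $V_2\subseteq B$ and $V_3$. In Lemma 7, applied to $(V_1,V_2)$ with $i=1$, condition (a) or (b) must fail.

*Suppose that (b) fails.* By (F2), the set $\mathrm{Red}_1(V_1)\cup\mathrm{Red}_1(V_2)$ contains almost all of $V_1\cup V_2$. Its size is less than $2k+2s$, so it contains at most $\lambda_1N$ vertices of $V_3$. By (F3), both $(V_3,V_1)$ and $(V_3,V_2)$ are $3\lambda_1$-blue.

By (F1), $|\mathrm{Blue}_2(V_1)|\ge N-2k-3s\ge k+2s$. By (F2), $\mathrm{Blue}_2(V_3)$ contains almost all of $V_1\cup V_2$, and $\mathrm{Blue}_2(V_1)$ contains almost all of $V_3$. So Lemma 7 applied to $(V_1,V_3)$ gives a blue $C_n$, a contradiction.

*Suppose that (a) fails*, say $|\mathrm{Red}_1(V_2)|<k+2s$. This set contains almost all of $V_1$, and hence at most $\lambda_1N$ vertices of $V_3$. By (F3) and (F1),
$$(V_2,V_3)\text{ is }3\lambda_1\text{-blue}\qquad\text{and}\qquad|\mathrm{Blue}_2(V_2)|\ge N-k-3s\ge2k+2s.$$
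Since there is no blue $C_n$, Lemma 7 forces $|\mathrm{Blue}_2(V_3)|<k+2s$. This set contains almost all of $V_2$, so the same reasoning gives
$$(V_3,V_1)\text{ is }3\lambda_2\text{-red}\qquad\text{and}\qquad|\mathrm{Red}_3(V_3)|\ge2k+2s.$$
By (F2), $\mathrm{Red}_3(V_1)$ now contains almost all of $V_2\cup V_3$. So Lemma 7 applied to $(V_3,V_1)$ gives a red $C_n$, a contradiction.

### Odd $n$

Here $N=4k+1+10s$, so $k+N/20\le|A|=|B|\le2k$. Take any $k$-sets $A'\subseteq A$ and $B'\subseteq B$. By (F2), $\mathrm{Red}_1(B')$ contains almost all of $A$, and $\mathrm{Red}_1(A')$ contains almost all of $B$. So (a) and (b) hold for $(A',B')$, and (c) must fail:
$$|\mathrm{Red}_1(A')\cap\mathrm{Red}_1(B')|<s.\tag{5}$$
It follows that $|A\cap\mathrm{Red}_1(A')|\le\lambda_1N$, so $(A,A')$ is $3\lambda_1$-blue by (F3). Two choices of $A'$ cover $A$, so $(A,A)$ is $6\lambda_1$-blue. The same holds for $(B,B)$.

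Now fix $A'$ and $B'$. By (5) and symmetry, we may assume that $Y=V\setminus\mathrm{Red}_1(A')$ has size at least $(N-s)/2\ge2k+3s$. Choose a $k$-set $X$ with
$$A\setminus A'\subseteq X\subseteq(A\cup Y)\setminus A'.$$
Both $(A,A')$ and $(Y,A')$ are $3\lambda_1$-blue, so $(X,A')$ is $6\lambda_1$-blue.

By (F1), $|\mathrm{Blue}_2(A')|\ge|Y|-s\ge2k+2s$. By (F2), applied to $(A,A')$ and to $(A,A\setminus A')$, both $\mathrm{Blue}_2(A')$ and $\mathrm{Blue}_2(X)$ contain almost all of $A$. Thus (a), (b) and (c) hold in blue for $(X,A')$, and Lemma 7 gives a blue $C_n$. This contradiction completes the proof. ∎
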